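# Descent Classes and Symmetric Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanley's umbral formula evaluates the scalar product of a symmetric function with the Schur function of a zigzag ribbon. We extend it to all ribbons and obtain four consequences for permutations $w$ of $\{1,\dots,n\}$. (1) For every $n$, the number of $w$ with prescribed descent sets for $w$ and $w^{-1}$ is largest when both are alternating. (2) Prescribing the descent set has asymptotically no effect on the cycle type if and only if all monotone runs have length $o(n)$. (3) The proportion of $n$-cycles is asymptotic to $1/n$ in every nontrivial descent class, as conjectured by Elizalde and Troyka, and we find the exact worst error for large $n$. (4) We determine the asymptotic distribution of fixed points in every nontrivial descent class.

## 1. Introduction.

Our notation for symmetric functions follows [14, Ch. 7]. Let $D(w)$ be the descent set of $w\in\mathfrak S_n$. For $S\subseteq[n-1]=\{1,\dots,n-1\}$, let $\beta_n(S)$ count the $w$ with $D(w)=S$. The *word* of $S$ is $u=u_1\cdots u_{n-1}$, where $u_i=b$ if $i\in S$ and $u_i=a$ otherwise. We also write $\beta(u)$ for $\beta_n(S)$.

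A *run* is a maximal block of equal letters of $u$, and $M(S)$ is the greatest length of a run. Call $S$ a *zigzag* if $M(S)=1$. The two zigzags give the alternating and reverse alternating permutations, each counted by the Euler number $E_n$. Niven [13] and de Bruijn [1] proved that $\beta_n(S)\le E_n$ for all $S$.

Let $r_S=r_\alpha$ be the Schur function of the ribbon whose row lengths $\alpha=(\alpha_1,\alpha_2,\dots)$ have proper partial sums $S$. The main theorem of Stanley's paper [15] computes $\langle F,r_S\rangle$ when $S$ is a zigzag. He uses it to count doubly alternating permutations, and alternating permutations by cycle type and by fixed points. Elizalde and Troyka [4] extended his count of $n$-cycles to all $S$, and showed that the proportion of $n$-cycles is asymptotic to $1/n$ for almost all $S$. Gessel and Zhuang [9] obtained related formulas for sums of ribbons weighted by statistics such as the numbers of descents and peaks.

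Here we treat an arbitrary $F$ and an arbitrary single set $S$ (Theorem 2.2). The formula is elementary, but it turns inequalities for descent numbers into inequalities for characters. These lead to the results listed in the abstract, which are Theorem 3.1, Corollary 5.2, Theorem 4.4 and Theorem 5.1.

## 2. Ribbon characters.

Put $\chi^S(\mu)=\langle p_\mu,r_S\rangle$, and write $F[p_1,p_2,\dots]$ for $F$ as a polynomial in the power sums. Stanley derives the following result [15, Thm. 2.3] from work of Foulkes [5].

**Theorem 2.1** (Stanley). *Let $S\subseteq[n-1]$ be a zigzag and let $F$ be homogeneous of degree $n$. Substitute $p_{2i+1}=(-1)^iE$ in $F$. Substitute $p_{2i}=0$ if $n$ is odd; if $n$ is even, substitute $p_{2i}=(-1)^i$ or $(-1)^{i-1}$ according as $1\in S$ or not. Expanding and replacing $E^\ell$ by $E_\ell$ gives $\langle F,r_S\rangle$.*

For a composition $\gamma=(\gamma_1,\dots,\gamma_\ell)$ of $n$, define
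$$S/\gamma=\{i\in[\ell-1]:\gamma_1+\cdots+\gamma_i\in S\}.$$
The word of $S/\gamma$ is obtained from that of $S$ by deleting $n-\ell$ letters, of which $|S|-|S/\gamma|$ are $b$'s. A homogeneous $F$ of degree $n$ can be written uniquely as a sum $\sum_\gamma F_\gamma p_\gamma$ over compositions of $n$, where $F_\gamma$ does not depend on the order of the parts.

**Theorem 2.2.** *For every $S\subseteq[n-1]$,*
$$\langle F,r_S\rangle=\sum_\gamma(-1)^{|S|-|S/\gamma|}\,F_\gamma\,\beta_{\ell(\gamma)}(S/\gamma).$$

**Proof.** We have $r_S=\sum_{J\subseteq S}(-1)^{|S|-|J|}h_J$, where $h_J=h_\alpha$ for the composition $\alpha$ with proper partial sums $J$. Put $\bar p_\gamma=\prod_i p_{\gamma_i}/\gamma_i$. The identity $\sum h_m=\exp\sum p_d/d$ gives $h_m=\sum_{|\gamma|=m}\bar p_\gamma/\ell(\gamma)!$.

Hence $h_J$ is the sum of $\bar p_\gamma/(\ell_1!\ell_2!\cdots)$ over the refinements $\gamma$ of $\alpha$, where $\alpha_i$ is split into $\ell_i$ parts. With $\ell=\ell(\gamma)$,
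$$\frac1{\ell_1!\ell_2!\cdots}=\frac{\#\{w\in\mathfrak S_\ell:D(w)\subseteq J/\gamma\}}{\ell!}.$$
For fixed $\gamma$, the map $J\mapsto J/\gamma$ is a size-preserving bijection from the sets $J\subseteq S$ that occur onto the subsets of $S/\gamma$. Inclusion-exclusion therefore gives
$$r_S=\sum_\gamma(-1)^{|S|-|S/\gamma|}\frac{\beta_{\ell}(S/\gamma)}{\ell!}\,\bar p_\gamma .$$
If $\gamma$ has $m_i$ parts equal to $i$, it has $\ell!/\prod m_i!$ rearrangements. So $\langle F,\bar p_\gamma\rangle=\ell!\,F_\gamma$, and the formula follows. $\square$

**Note.** If $S$ is a zigzag and all $\gamma_i$ are odd, then $\beta_\ell(S/\gamma)=E_\ell$ and the sign is $\prod(-1)^{(\gamma_i-1)/2}$. This is Stanley's substitution. His rule for even parts follows by stripping them off with the Murnaghan–Nakayama rule, since a strip of even size can leave a zigzag only at an end. The case $F=p_d^{n/d}$ is implicit in [4, Thm. 3.1]. The proof above amounts to expanding a ribbon in the power sums of the second kind of [7].

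Taking $F=p_\mu$ extends the Niven–de Bruijn inequality from the identity to every conjugacy class.

**Corollary 2.3.** *The value $\chi^S(\mu)$ is the average of $(-1)^{|S|-|S/\gamma|}\beta_{\ell(\mu)}(S/\gamma)$ over the rearrangements $\gamma$ of $\mu$. In particular,*
$$|\chi^S(\mu)|\le E_{\ell(\mu)},$$
*with equality if $S$ is a zigzag and all parts of $\mu$ are odd.*

We also need to compare $\chi^S(\mu)$ with $\beta_n(S)$.

**Lemma 2.4.** *Let $u$ have length $n-1$, and obtain $v$ by deleting a letter from a run of length $m$. Then*
$$\frac{m-1}{n}\le\frac{\beta(v)}{\beta(u)}\le\frac{m+1}{n}\le1.$$

**Proof.** By symmetry, let the run consist of $a$'s. There are $n\beta(v)$ sequences of $n-1$ distinct elements of $[n]$ with word $v$. In each, the shortened run occupies $m$ consecutive increasing entries. Insert the missing number among these entries so that they still increase. The first of them can only decrease and the last can only increase, so the result has word $u$.

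A permutation with word $u$ can arise only by reinserting one of the $m+1$ entries of the run. It does arise from each of the $m-1$ inner entries. $\square$

For a run $R$ put $y_R=\pm|R|/(n-1)$, with the plus sign for $a$'s and the minus sign for $b$'s. Define
$$\xi_d=\sum_R|y_R|\,y_R^{\,d-1},\qquad \xi_\mu=\prod_i\xi_{\mu_i}.$$
Thus $\xi_1=1$. Write $(n)_i=n(n-1)\cdots(n-i+1)$.

**Theorem 2.5.** *Let $\mu\vdash n$, $j=n-\ell(\mu)$ and $M=M(S)$.*

(a) *For $0\le i\le j$ we have $|\chi^S(\mu)|/\beta_n(S)\le(M+2)^i/(n)_i$.*

(b) *For fixed $j$ and $n\to\infty$ we have $\chi^S(\mu)/\beta_n(S)=\xi_\mu+o(1)$, uniformly in $S$.*

**Proof.** (a) Fix $\gamma$ and mark $i$ of the $j$ letters to be deleted. By Corollary 2.3 and Lemma 2.4, it suffices to delete the marked letters in such an order that each leaves a run of length at most $M+1$.

First delete marked letters for as long as this can be done without destroying a run. Each remaining marked letter is then a run by itself. Next, while two marked letters are adjacent, delete one and then the other. They leave runs of lengths $1$ and at most $M+1$, and afterwards all other runs are as before. The marked letters now left have no marked neighbors, so each remains a run by itself until it is deleted.

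(b) Let $\mu_1,\dots,\mu_t$ be the parts exceeding 1. For a random $\gamma$, the deleted letters form intervals of lengths $\mu_1-1,\dots,\mu_t-1$. The vector of their left endpoints is uniform on a subset of $[n-1]^t$ of size $(n-j)_t\sim(n-1)^t$. Let $R_i$ be the run containing the $i$th left endpoint. The mean of $Y=\prod_i y_{R_i}^{\mu_i-1}$ is then $\xi_\mu+o(1)$.

Call a run *long* if its length is at least $\sqrt n$. There are at most $\sqrt n$ long runs. So, with probability $1-o(1)$, every interval that starts in a long run stays in it. Assume this event, and put $X=(-1)^{|S|-|S/\gamma|}\beta_{n-j}(S/\gamma)/\beta_n(S)$.

If all $R_i$ are long, Lemma 2.4 gives $X=Y+o(1)$. If some $R_i$ is not long, then $Y=o(1)$, and deleting a letter of $R_i$ first shows that $X=o(1)$. Since always $|X|,|Y|\le1$, the result follows by taking means. $\square$

**Note.** Part (b) can also be extracted from Tarrago's description [17] of the Martin boundary of the graph of ribbons, conjectured by Gnedin and Olshanski. Part (a) is what allows us to sum over all $\mu$.

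## 3. Descents of a permutation and its inverse.

Let $\beta_n(S,T)$ count the $w\in\mathfrak S_n$ with $D(w)=S$ and $D(w^{-1})=T$. Foulkes showed that $\beta_n(S,T)=\langle r_S,r_T\rangle$; see [14, Cor. 7.23.8]. Let $f(n)$ count the $w$ such that $w$ and $w^{-1}$ are both alternating. We know the following inequality as a conjecture of Gessel circulated by Stanley, though we cannot point to a printed source.

**Theorem 3.1.** *For all $n$ and all $S,T\subseteq[n-1]$,*
$$\beta_n(S,T)\le f(n).$$
*For $n\ge4$, equality holds exactly when $S$ and $T$ are zigzags, with $S=T$ if $n$ is even. More generally, $\langle s_A,s_B\rangle\le f(n)$ for all connected skew shapes $A,B$ of size $n$.*

Write $F\le G$ if $G-F$ is Schur-positive. A ribbon is *equitable* if its row lengths differ by at most one and so do its column lengths. We use a result of McNamara and van Willigenburg [12, §3], which rests on [11].

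**Theorem 3.2** (McNamara–van Willigenburg). *If a connected skew shape $A$ is not an equitable ribbon, then there is an equitable ribbon $B$ with $s_A\le s_B$ and $s_A\neq s_B$. If $A$ is a ribbon, then $B$ has the same number of rows.*

A *defect* of $S$ is an index $i$ with $u_i=u_{i+1}$. Put
$$c_n=\frac{n!}{9}\Big(\frac2\pi\Big)^{2n-6},\qquad q=\frac{\pi^4}{192}=0.50733\ldots,$$
so that $c_{n-1}/c_n=\pi^2/(4n)$. The next proof uses the familiar integral representation of descent numbers; see for instance [3].

**Lemma 3.3.** *If $n\ge2$ and $S$ has $k$ defects, then $\beta_n(S)^2/n!\le q^kc_n$.*

**Proof.** On $L^2[0,1]$ let $(V\phi)(x)=\int_0^x\phi$. It is classical [10] that $\|V\|=\sigma:=2/\pi$. Since $\beta_n(S)/n!$ is the volume of the set of points of $[0,1]^n$ with word $u$, it equals $\langle1,X_{n-1}\cdots X_11\rangle$. Here $X_i=V$ if $u_i=a$, and $X_i=V^*$ otherwise.

Put $\tau=\sigma\sqrt q=0.453\ldots$. We have
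$$\|V^m\|\le\frac1{(m-1)!\sqrt{2m(2m-1)}}\le\sigma\tau^{m-1}\qquad(m\ge2),$$
$$\|V^m1\|=\frac1{m!\sqrt{2m+1}}\le\frac{\tau^{m-1}}{\sqrt3}\qquad(m\ge1).$$
The first inequality is the Hilbert–Schmidt bound. In each line, the last inequality is an equality for the least $m$, and the middle term then shrinks by a factor less than $0.4$ at each step. The same bounds hold for $V^*$.

If $u$ has $s=n-1-k\ge2$ runs, we obtain
$$\beta_n(S)/n!\le\tfrac13\sigma^{s-2}\tau^k=\tfrac13\sigma^{n-3}q^{k/2}.$$
For $s=1$ this reads $1/n!\le\tau^{n-2}/(3\sigma)$, which holds for $n=2$ and then by induction. $\square$

Define $w_j=(\pi^2/8)^j/j!$ for $j\le3$, and $w_j=\pi^2w_{j-1}/(4(j+2))$ for $j\ge4$. Then $w_4<0.129$, and comparison with geometric series gives
$$w_4+w_5+w_6+\cdots<0.2,\qquad w_4+w_6+w_8+\cdots<0.15.\tag{1}$$

**Lemma 3.4.** *If $S$ has $k$ defects and $0\le j\le n-2$, then*
$$\sum_{\ell(\mu)=n-j}z_\mu^{-1}\chi^S(\mu)^2\le w_j\,q^{\max(k-j,0)}c_n.$$

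**Proof.** Let $\ell=n-j$. Deleting a letter cannot increase the number of runs, so it lowers the number of defects by at most one. By Corollary 2.3 and Lemma 3.3, $\chi^S(\mu)^2\le\ell!\,c_\ell\,q^{\max(k-j,0)}$.

The series $-t^{-1}\log(1-t)$ is dominated coefficientwise by $(1-t)^{-1/2}$. Hence
$$\frac{c_\ell}{c_n}\sum_{\ell(\mu)=\ell}\frac{\ell!}{z_\mu}=\frac{c_\ell}{c_n}\,[t^j]\Big(\frac{-\log(1-t)}t\Big)^{\ell}\le\prod_{i=1}^j\frac{\pi^2}{8i}\cdot\frac{\ell+2i-2}{\ell+i}.$$
For $j\le3$, the fractions $(\ell+2i-2)/(\ell+i)$ have product at most 1. For $i\ge4$, each is at most $2i/(i+2)$, because $\ell\ge2$. So the right side is at most $w_j$. $\square$

**Lemma 3.5.** (a) *For $n\ge6$ we have $E_n^2/n!>0.97c_n$.*

(b) *We have $f(n)\le2c_n$ for $n\ge1$, and $f(n)\le1.35c_n$ for $n\ge11$.*

**Proof.** (a) The series $E_n/n!=2(2/\pi)^{n+1}\sum_{i\ge0}(-1)^{i(n+1)}(2i+1)^{-n-1}$ of [16, §1] gives
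$$E_n^2/(n!\,c_n)\ge(96/\pi^4)^2(1-3^{-7})^2>0.97.$$

(b) Let $g(n)=\sum z_\mu^{-1}E_{\ell(\mu)}^2$, summed over partitions of $n$ into odd parts. By [15, Thm. 3.1], $f(n)=g(n)$ for odd $n$, and
$$\sum_i f(2i)t^{2i}=(1-t^2)^{-1/2}\sum_i g(2i)t^{2i}.$$
In particular $f(n)\le g(n)+f(n-2)$. These formulas give the following table, which settles $n\le13$. The values of $c_n$ are rounded down.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $f(n)$ | 1 | 1 | 1 | 2 | 3 | 8 | 19 | 64 | 213 | 880 | 3717 | 18288 | 92935 |
| $c_n$ | .67 | .54 | .66 | 1.08 | 2.19 | 5.32 | 15.1 | 48.9 | 178 | 724 | 3228 | 15701 | 82725 |

Let $n\ge14$. Only even values of $j=n-\ell(\mu)$ occur in $g(n)$. The term $j=0$ is at most $c_n$. For $j=2$ only $(3,1^{n-3})$ occurs, and it contributes at most $(n-2)c_{n-2}/3<0.134c_n$. By Lemma 3.4 and (1), the rest is at most $0.15c_n+1/n$. By induction,
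$$f(n)\le1.29c_n+1.35c_{n-2}<1.35c_n.\qquad\square$$

**Proof of Theorem 3.1.** We use induction on $n$, the cases $n\le3$ being immediate. The two zigzags have squared norm $f(n)$, and their Schur functions are equal exactly when $n$ is odd. By the Cauchy–Schwarz inequality and Theorem 3.2, it therefore suffices to prove
$$\|r_\alpha\|^2<f(n)\tag{2}$$
for every other equitable ribbon $\alpha$ of size $n\ge4$.

After transposing, we may assume that some row has length at least 3. Then all rows have length at least 2, and the corresponding set $S$ has $k=n-2\ell(\alpha)\ge1$ defects. Recall that $\|r_S\|^2=\sum_\mu z_\mu^{-1}\chi^S(\mu)^2$. The partition $(n)$ contributes $1/n$ for every ribbon.

*Case 1: $k\ge4$.* Here $n\ge6$. By (1) and Lemmas 3.4 and 3.5,
$$\|r_\alpha\|^2-\tfrac1n\le(q^4+w_1q^3+w_2q^2+w_3q+0.2)\,c_n<0.79c_n<\frac{E_n^2}{n!}\le f(n)-\tfrac1n.$$

Now let $k\le3$. The ribbons $(4),(5),(4,3),(3,4)$ have squared norms $1,1,3,3$ and satisfy (2). Every other $\alpha$ consists of $k$ threes and some twos, so $n\equiv k\pmod2$.

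*Case 2: $k\le3$ and $n\le2k+7$.* For $k=1$ we have $\|r_{32}\|^2=\|r_{23}\|^2=2$ and
$$r_{232}=s_{52}+s_{511}+2s_{43}+2s_{421}+s_{331}+s_{322},\qquad r_{322}=r_{223}=r_{232}-s_{43}.$$
If $n=9$, then $\alpha$ begins or ends with 2, so $r_\alpha\le h_2r_{232}$. For $k=2,3$ we use $r_\alpha\le h_\alpha$.

Let $F^\perp$ be the adjoint of multiplication by $F$. From $h_2^\perp(h_2G)=G+h_1h_1^\perp G+h_2h_2^\perp G$ we get
$$\|h_2G\|^2=\|G\|^2+\|h_1^\perp G\|^2+\|h_2^\perp G\|^2.$$
Pieri's rule yields the following values.

| $G$ | $\Vert G\Vert^2$ | $\Vert h_1^\perp G\Vert^2$ | $\Vert h_2^\perp G\Vert^2$ | $\Vert h_2G\Vert^2$ |
|---|---|---|---|---|
| $r_{232}$ | 12 | 64 | 111 | 187 |
| $h_{33}$ | 4 | 12 | 19 | 35 |
| $h_{332}$ | 35 | 192 | 399 | 626 |
| $h_{333}$ | 55 | 315 | 711 | 1081 |

Multiplication by $p_d$ into degree $m$ has norm at most $\sqrt m$, since $z_{\nu\cup d}/z_\nu\le|\nu|+d$. As $h_2=(p_1^2+p_2)/2$, it follows that
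$$\|h_{33322}\|^2\le\tfrac14\big(\sqrt{156}+\sqrt{13}\big)^2\cdot1081<70265.$$
Comparison with the table of $f(n)$ proves (2) throughout this case.

*Case 3: $k\le3$ and $n\ge2k+9$.* Compare $\|r_\alpha\|^2$ with $f(n)$ term by term. If $\mu=(n)$, or if $\mu$ has only odd parts, then the zigzag term is at least as large, by Corollary 2.3. At $\mu=(1^n)$ it is larger by more than $(0.97-q^k)c_n$. The partitions having a part $d$ contribute at most $\|p_d^\perp r_\alpha\|^2/d$ to $\|r_\alpha\|^2$. So it suffices to show that
$$q^kc_n+\sum_{d\text{ even},\ d<n}\frac1d\|p_d^\perp r_\alpha\|^2\le0.97c_n.\tag{3}$$

Number the squares $1,\dots,n$ along the ribbon, from lower left to upper right. By the Murnaghan–Nakayama rule, $p_d^\perp r_\alpha$ is a signed sum over the removable intervals $[i+1,i+d]$. Such an interval must end a row, and must have $i=0$ or $u_i=a$.

If $i=0$ or $i=n-d$, one ribbon remains. Otherwise we get a product of two ribbon functions, which is a sum of two. Consecutive values of $i$ cannot both occur, as no row has length 1. Thus at most $n-d$ ribbon functions appear, and the induction hypothesis gives $\|p_d^\perp r_\alpha\|^2\le(n-d)^2f(n-d)$.

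For $d=2$ we can say more. The interval lies in a row of length 3 or is the whole first row. We obtain at most $k$ ribbons with $\ell(\alpha)$ rows and at most $k+1$ with $\ell(\alpha)-1$ rows. Let $N$ be the largest squared norm of a ribbon of size $n-2$ with $\ell(\alpha)-1$ rows. The left side of (3) is at most $q^kc_n+Q+R$, where
$$Q=\tfrac12\Big(k\sqrt{f(n-2)}+(k+1)\sqrt N\Big)^2,\qquad R=\sum_{d\text{ even},\ 4\le d<n}\frac{(n-d)^2}{d}f(n-d).$$

Suppose first that $n=2k+9$. Theorem 3.2 and Case 2 give $N\le187,\ 626,\ 70265$ for $k=1,2,3$. We then evaluate $Q$ and $R$ from the table of $f$.

Suppose next that $n\ge2k+11$. From $N\le f(n-2)\le1.35c_{n-2}$ we get $Q\le0.675(2k+1)^2c_{n-2}$. Also $m^2f(m)\le2m^2c_m\le2(\pi/2)^4c_{m+2}$, so
$$R\le\tfrac12(\pi/2)^4(c_{n-2}+c_{n-4}+\cdots)\le3.3c_{n-2}.$$
Here the sum in parentheses is at most $1.07c_{n-2}$, directly for $n=13,14$ and then by induction. The ratio $c_{n-2}/c_n=(\pi/2)^4/(n(n-1))$ decreases with $n$.

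Altogether we obtain the following upper bounds.

| $k$ | $n$ | $q^k$ | $Q/c_n$ | $R/c_n$ | total |
|---|---|---|---|---|---|
| 1 | $11$ | .508 | .273 | .077 | .858 |
| 2 | $12$ | .258 | .576 | .069 | .903 |
| 3 | $15$ | .131 | .684 | .041 | .856 |
| 1 | $\ge13$ | .508 | .238 | .129 | .875 |
| 2 | $\ge14$ | .258 | .565 | .111 | .934 |
| 3 | $\ge17$ | .131 | .741 | .074 | .946 |

Every total is less than $0.97$. This proves (3) and the theorem. $\square$

## 4. Cycle type.

Let $P_S(\lambda)$ be the proportion of permutations with descent set $S$ that have cycle type $\lambda$. In all of $\mathfrak S_n$ the proportion is $1/z_\lambda$. Write $\operatorname{M\ddot ob}$ for the Möbius function, and define the Schur-positive functions $L_\lambda$ by
$$\sum_\lambda L_\lambda\,t_{\lambda_1}t_{\lambda_2}\cdots=\exp\sum_{m,i\ge1}\frac{t_m^i}{mi}\sum_{d\mid m}\operatorname{M\ddot ob}(d)\,p_{id}^{m/d}.\tag{4}$$

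**Theorem 4.1** (Gessel–Reutenauer [8]). *We have $P_S(\lambda)=\langle L_\lambda,r_S\rangle/\beta_n(S)$.*

**Lemma 4.2.** *For any linear functional $\phi$,*
$$\sum_{\lambda\vdash n}|\phi(L_\lambda)|\le\sum_{\mu\vdash n}|\phi(p_\mu)|.$$

**Proof.** On the right of (4), replace each $t_m$ and each $\operatorname{M\ddot ob}(d)$ by 1. We get $\prod_s(1-p_s)^{-\nu(s)/s}$, where $\nu(s)\le s$ is the number of divisors of $s$. Every coefficient of this series is at most 1. Hence, for each $\mu$, the absolute values of the coefficients of $p_\mu$ in the various $L_\lambda$ sum to at most 1. $\square$

**Theorem 4.3.** (a) *For all $n\ge2$ and all $S$,*
$$\sum_{\lambda\vdash n}\Big|P_S(\lambda)-\frac1{z_\lambda}\Big|\le\frac{22\,(M(S)+2)}n.$$

(b) *Fix $0<\delta<1$. As $n\to\infty$, uniformly over $S$ with $M(S)\le(1-\delta)n$,*
$$\sum_{\lambda\vdash n}\big|P_S(\lambda)-L_\lambda[1,\xi_2,\xi_3,\dots]\big|\to0.$$

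**Proof.** The number of $\mu\vdash n$ with $n-\ell(\mu)=j\ge1$ is at most the partition number $p(j)\le2^{j-1}$.

(a) Apply Lemma 4.2 to $\phi(F)=\langle F,r_S\rangle/\beta_n(S)-F[1,0,0,\dots]$, noting that $L_\lambda[1,0,0,\dots]=1/z_\lambda$. Put $x=e(M(S)+2)/n$. Since $(n)_j\ge(n/e)^j$, Theorem 2.5(a) bounds our sum by $\sum_{j\ge1}2^{j-1}x^j$. This is at most $2x$ if $x\le1/4$. Otherwise we use the trivial bound $2\le8x$.

(b) Now take $\phi(F)=\langle F,r_S\rangle/\beta_n(S)-F[1,\xi_2,\xi_3,\dots]$. For large $n$ we have $M(S)+2\le(1-\delta/2)n$. Theorem 2.5(a) with $i=\lceil\delta j/4\rceil$ gives
$$\frac{|\chi^S(\mu)|}{\beta_n(S)}\le\eta^j,\qquad\text{where }\eta=\Big(\frac{1-\delta/2}{1-\delta/4}\Big)^{\delta/4}<1.$$
Also $|\xi_\mu|\le(M(S)/(n-1))^j\le\eta^j$. Since $\sum p(j)\eta^j$ converges, the result follows from Theorem 2.5(b) by dominated convergence. $\square$

**Note.** The approximating law in (b) is that of the cycle type after a biased riffle shuffle in which some piles are reversed, as studied by Fulman [6]. Each run corresponds to one pile.

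Elizalde and Troyka [4, §5] conjectured that $nP_S((n))\to1$ uniformly over $S\ne\emptyset,[n-1]$. We prove this with the exact error.

**Theorem 4.4.** *For all sufficiently large $n$,*
$$\max_{S\ne\emptyset,[n-1]}\big|nP_S((n))-1\big|=\begin{cases}\dfrac1{n-1},&n\not\equiv2\pmod4,\\[2ex]\dfrac{n+2}{(n-1)(n-2)},&n\equiv2\pmod4.\end{cases}$$

**Proof.** By Theorem 4.1, $nP_S((n))-1=\Xi/\beta_n(S)$, where
$$\Xi=\sum_{d\mid n,\ d>1}\operatorname{M\ddot ob}(d)\,\chi^S(d^{n/d}).$$
Let $c=n-1-M(S)\ge1$. We claim that if $c\ge3$, then $\chi^S(d^{n/d})/\beta_n(S)=O(n^{-2})$ uniformly in $S$ and $d>1$. Since $n$ has at most $2\sqrt n$ divisors, this gives $\Xi/\beta_n(S)=o(1/n)$.

If $c\ge n^{2/3}$, Theorem 2.5(a) with $i=\lfloor c/2\rfloor$ gives the bound $(1-c/(2n+2))^{\lfloor c/2\rfloor}$, which suffices.

Let $3\le c<n^{2/3}$. By Corollary 2.3, $|\chi^S(d^{n/d})|=\beta(v)$, where $v$ is obtained by deleting all letters in positions not divisible by $d$. These include at least half of the $c$ letters outside the longest run. Delete those first, working inward from the two ends. Each leaves a run of length at most $c$, so Lemma 2.4 gives
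$$\frac{\beta(v)}{\beta_n(S)}\le\Big(\frac{c+1}{n-c}\Big)^{\lceil c/2\rceil}.$$
For $c\le12$ the base is $O(1/n)$ and the exponent is at least 2. For $c>12$ the base is $O(n^{-1/3})$ and the exponent exceeds 6. The claim follows.

It remains to treat $c\le2$. Reversing the word does not change $r_S$. So we may assume that $S$ or its complement appears in the following table, computed from Corollary 2.3. The bracket $[d=2]$ is 1 if $d=2$ and 0 otherwise.

| $S$ | $\{1\}$ | $\{1,n-1\}$ | $\{2\}$ | $\{1,2\}$ |
|---|---|---|---|---|
| $\beta_n(S)$ | $n-1$ | $n^2-3n+1$ | $\binom n2-1$ | $\binom{n-1}2$ |
| $\chi^S(d^{n/d})$ | $-1$ | $1$ | $\frac n2[d=2]-1$ | $1-\frac n2[d=2]$ |

Thus $|\Xi|=1$, except that $|\Xi|=n/2-1$ in the last two columns when $n$ is even.

Complementing $S$ multiplies the character value by $(-1)^{n-n/d}$. For squarefree $d$, this sign is $-1$ only if $d$ is even and $n\equiv2\pmod4$. For such $n>2$ we still have $\sum_{d\mid n}\operatorname{M\ddot ob}(d)(-1)^{n-n/d}=0$. So the only change is that $n/2-1$ becomes $n/2+1$. Taking the largest ratio $|\Xi|/\beta_n(S)$ completes the proof. $\square$

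## 5. Fixed points.

Let $d_i(S)$ count the permutations with descent set $S$ and exactly $i$ fixed points. For zigzags, Stanley [15, §6] gave an asymptotic expansion beginning $d_0(S)\sim E_n/e$. To state the general leading term, define
$$G_S(x)=\prod_{y_R>0}\frac{1-y_R}{1-y_Rx}\ \prod_{y_R<0}\frac{1+|y_R|x}{1+|y_R|}.$$
For $S\ne\emptyset$, this is the probability generating function of a sum of independent variables. There is a geometric variable for each ascending run and a Bernoulli variable for each descending run.

**Theorem 5.1.** *Fix $i\ge0$. As $n\to\infty$, uniformly over all $S\ne[n-1]$,*
$$d_i(S)/\beta_n(S)=[x^i]\,G_S(x)+o(1).$$

The excluded class consists of $n\cdots21$ alone, whose number of fixed points depends on the parity of $n$.

**Proof.** It suffices to treat sequences of sets along which $M(S)/n$ converges and a longest run always has the same letter. Let $m_1(\lambda)$ be the number of 1's in $\lambda$. Equation (4) gives
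$$\sum_\lambda L_\lambda\,x^{m_1(\lambda)}t^{|\lambda|}=\frac1{1-p_1t}\exp\sum_{d\ge1}\frac{(x^d-1)p_dt^d}{d}.\tag{5}$$

Suppose that $\lim M(S)/n<1$, and put $p_d=\xi_d$ in (5). For large $n$ we have $|\xi_d|\le\eta^{d-1}$ with a fixed $\eta\in(0,1)$. The exponential is therefore analytic and uniformly bounded for $|x|\le1$ and $|t|\le\eta^{-1/2}$. Its value at $t=1$ is $G_S(x)$. Hence the coefficient of $t^n$ in (5) is $G_S(x)+O(\eta^{n/2})$, and Theorem 4.3(b) gives the result.

Now suppose that $M(S)/n\to1$. Put $\Delta_m=\sum_{d=0}^m(-1)^de_dp_1^{m-d}$. By (5), $\Delta_m$ is Schur-positive and $d_i(S)=\langle h_i\Delta_{n-i},r_S\rangle$.

If the longest run ascends, then $\xi_2\to1$. By Theorem 2.5(b), $\langle e_2p_1^{n-2},r_S\rangle=o(\beta_n(S))$. Since $e_{d+1}\le e_dp_1$, we have $h_i\Delta_{n-i}\le e_2p_1^{n-2}$ for $n\ge i+2$. Hence $d_i(S)/\beta_n(S)\to0$. Also $[x^i]G_S(x)\le1-M(S)/(n-1)\to0$.

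If the longest run descends, then $\xi_2\to-1$, so $\langle h_2p_1^{n-2},r_S\rangle=o(\beta_n(S))$. Since
$$\sum_{i\ge2}h_i\Delta_{n-i}\le h_2\sum_{i\ge2}h_{i-2}\Delta_{n-i}=h_2p_1^{n-2},$$
almost all of the permutations have at most one fixed point. Moreover, $\Delta_n-h_1\Delta_{n-1}=(-1)^ne_n$ is orthogonal to $r_S$. Thus $d_0(S)=d_1(S)$, an identity going back to [2, 8]. Both proportions therefore tend to $1/2$, in agreement with $G_S(x)\to(1+x)/2$. $\square$

For example, a class with one ascending and one descending run of about equal length has about $\frac12\cdot\frac23=\frac13$ of its members fixed-point-free.

**Corollary 5.2.** *For a sequence of sets $S_n\subseteq[n-1]$, the following are equivalent.*

(i) $M(S_n)=o(n)$.

(ii) $\sum_{\lambda\vdash n}|P_{S_n}(\lambda)-1/z_\lambda|\to0$.

(iii) *The number of fixed points of a uniformly random permutation with descent set $S_n$ converges in law to a Poisson variable of mean 1.*

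**Proof.** Theorem 4.3(a) shows that (i) implies (ii). The classical Poisson limit for $\mathfrak S_n$ shows that (ii) implies (iii).

Assume (iii). Then $S_n\ne\emptyset,[n-1]$ for large $n$. By Theorem 5.1, a variable $X_n$ with generating function $G_{S_n}$ has the same Poisson limit. If $y_R\ge\epsilon>0$ for some run, then $\Pr(X_n\ge i)\ge\epsilon^i$ for all $i$. Poisson tails are eventually smaller, so this can happen for only finitely many $n$. Thus the ascending runs have length $o(n)$. Consequently
$$\mathbb E X_n=\sum_R\frac{|y_R|}{1-y_R}=1-\sum_{y_R<0}\frac{y_R^2}{1+|y_R|}+o(1).$$
Fatou's lemma gives $\liminf\mathbb EX_n\ge1$, so the descending runs also have length $o(n)$. $\square$
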